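\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\def\D{\mathcal D}
\def\R{\mathbb R}
\def\lone{\mathsf{L}^1}
\def\cinf{\mathsf{C}^\infty}
\def\d{\mathrm{d}}
\def\supp{\mathop{\mathrm{supp}}\nolimits}
\def\Crit{\mathop{\mathsf{Crit}}\nolimits}
\def\Cal{\mathop{\mathrm{Cal}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Short proofs for time delay and Calabi invariant\\ in classical scattering theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of A. Gournay and R. Tiedra de Aldecoa which
identifies the symmetrised time delay of an abstract scattering pair on a symplectic
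manifold with a difference of arrival times. Cutting each free trajectory at its
closest approach to the origin reduces the theorem to one application of dominated
convergence.

We also derive their formula for the energy derivative of the Calabi invariant
directly from Stokes' theorem, without the two theorems of V. Buslaev and
A. Pushnitski on which it rested.
\end{abstract}

\section{Introduction}\label{Intro}

Time delay compares the time that a scattering trajectory spends in a large region
with the time that its free asymptotes spend there. For a particle in a potential, it
has been understood at least since the work of H. Narnhofer and W. Thirring
\cite{Nar80,NT81} that this comparison leads to a difference of two arrival times.
A. Gournay and R. Tiedra de Aldecoa proved in \cite{GT11b} that the same is true for
a pair of Hamiltonians $(H_0,H)$ on any symplectic manifold, provided that some
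position observable $\Phi$ moves with constant velocity under the free flow. This
classical Eisenbud-Wigner formula \cite[Thm.~3.3]{GT11b} is their main result. Our aim
is to prove it in a few lines, under the same hypotheses.

The earlier proofs that we know all evaluate sojourn times in a ball of radius $r$, and
then check that the divergent parts cancel. For potentials on $\R^n$, this is done by
expanding the times of entrance and exit for large $r$ (see \cite[Sec.~3]{GT07} and
\cite[Sec.~II]{Sas10}). In the abstract case, the proof follows the pattern of quantum
scattering theory \cite{GT07,RT11}. One introduces an auxiliary time
$\tau_r^{\rm free}$ made of four free half-trajectories, compares it with the time delay
by dominated convergence \cite[Lemma~3.1]{GT11b}, and obtains its limit from an
integral formula, itself proved by calculating the four sojourn times
\cite[Lemma~2.4]{GT11a}.

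Our starting point is that no sojourn time needs to be calculated. Along a free
trajectory, $|\Phi|$ is an even function of the time elapsed since the arrival time. So,
for every $r$, one half of a free sojourn time is \emph{exactly} the time spent in the
ball before arrival, and also exactly the time spent there after arrival. We use the
first description for the incoming trajectory and the second for the outgoing one. The
symmetrised time delay then becomes a single integral, whose integrand tends to the
signed characteristic function of the interval between the two arrival times (Theorem
\ref{Thm_sym}). The use of dominated convergence is taken from \cite{GT07,GT11b}, and
the completed square \eqref{Eq_even} which expresses the symmetry already occurs inside
the calculation of \cite{GT11a}. What we add is the choice of the cutting points, which
makes the auxiliary time, the comparison lemma and the integral formula unnecessary.

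The paper \cite{GT11b} ends with an application: the energy derivative of the Calabi
invariant of the Poincar\'e scattering map is minus the integral of the time delay over
a Poincar\'e section. This is deduced from two theorems of V. Buslaev and A. Pushnitski
\cite[Thms.~3.1 \& 3.2]{BP10}, which relate each side to a regularised phase space
volume. In Section \ref{Sec_Cal}, we prove the formula without these theorems and
without that volume, by applying Stokes' theorem once to the Poincar\'e sections lying
between two energies (Theorem \ref{Thm_Cal}). The ingredients are classical, namely the
variation of the action \cite[Sec.~44--45]{Arn89}, whose role in scattering theory is
emphasised in \cite{NT81}, and an integration by parts of the kind used to compare the
definitions of the Calabi invariant \cite[Sec.~10.3]{MS98}.

We end with three side remarks. The condition on the velocities under which the
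unsymmetrised time delay is shown to exist in \cite{GT11b} is also necessary (Corollary
\ref{Cor_unsym}). For localised perturbations, the symmetrised time delay is equal to its
limit for all large $r$ (Remark \ref{Rem_local}). Finally, the virial condition used in
\cite{GT11b} to guarantee that the Poincar\'e scattering map exists needs a small
correction, and our proof applies at every energy where that map does exist (Remark
\ref{Rem_hyp}).

\section{Classical scattering systems}\label{Sec_Scat}

This section fixes the setting, which is that of \cite{GT11b}. We write
$\R_\pm:=\{t\in\R\mid\pm t>0\}$, and $\chi_J$ for the characteristic function of a set
$J$.

\subsection{Free Hamiltonian and time of arrival}

Let $(M,\omega)$ be a symplectic manifold, either of finite dimension or strongly
symplectic of infinite dimension. Our sign conventions are $\iota_{X_f}\omega=\d f$ and
$\{f,g\}=\omega(X_f,X_g)$. We fix $H_0,H\in\cinf(M)$ with complete flows $\varphi^0_t$
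and $\varphi_t$, and we set $V:=H-H_0$. Given $\Phi\in\cinf(M;\R^d)$, the associated
velocity and critical set are
$$
\nabla H_0:=\{\Phi,H_0\}\in\cinf(M;\R^d)
\qquad\hbox{and}\qquad
\Crit(H_0,\Phi):=\{m\in M\mid(\nabla H_0)(m)=0\}.
$$

\begin{Assumption}[Constant velocity]\label{Ass_pos}
The components of $\nabla H_0$ Poisson commute with $H_0$.
\end{Assumption}

Thus $\nabla H_0$ is constant along free orbits, and
$\Phi\circ\varphi^0_t=\Phi+t\,\nabla H_0$. Outside $\Crit(H_0,\Phi)$, we set
$$
T:=\frac{\Phi\cdot\nabla H_0}{|\nabla H_0|^2}
\qquad\hbox{and}\qquad
b:=\big|\Phi-T\,\nabla H_0\big|.
$$
Since $\Phi-T\,\nabla H_0$ is orthogonal to $\nabla H_0$, one has there
\begin{equation}\label{Eq_even}
T\circ\varphi^0_t=T+t
\qquad\hbox{and}\qquad
\big|\Phi\circ\varphi^0_t\big|^2=b^2+(t+T)^2\,|\nabla H_0|^2.
\end{equation}
The arrival time $-T(m)$ is therefore the instant of closest approach to the origin, and
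$t\mapsto|\Phi(\varphi^0_t(m))|$ is even about that instant.

\subsection{Wave maps and scattering map}

\begin{Assumption}[Wave maps]\label{Ass_wave}
The pointwise limits $W_\pm:=\lim_{t\to\pm\infty}\varphi_{-t}\circ\varphi^0_t$ exist on
open sets $\D_\pm\subset M$, are injective there, and have the same range.
\end{Assumption}

The scattering map is the bijection $S:=W_+^{-1}\circ W_-:\D_-\to\D_+$. Shifting $t$ in
the limits shows that they exist along the whole free orbit of a point of $\D_\pm$, with
$W_\pm\circ\varphi^0_t=\varphi_t\circ W_\pm$. Hence $S$ commutes with $\varphi^0_t$, and
for $m_-\in\D_-$ and $m_+:=S(m_-)$ one has
\begin{equation}\label{Eq_inter}
\varphi_t\big(W_-(m_-)\big)=W_-\big(\varphi^0_t(m_-)\big)=W_+\big(\varphi^0_t(m_+)\big),
\quad t\in\R.
\end{equation}

\section{Time delay for abstract scattering pairs}\label{Sec_time}

Let $\chi_r^\Phi$ be the characteristic function of $\{m\in M\mid|\Phi(m)|\le r\}$. The
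free and perturbed sojourn times are
$$
T_r^0(m):=\int_\R\d t\,\chi_r^\Phi\big(\varphi^0_t(m)\big)
\qquad\hbox{and}\qquad
T_r(m_-):=\int_\R\d t\,\chi_r^\Phi\big(\varphi_t(W_-(m_-))\big).
$$
The first is finite for $m\notin\Crit(H_0,\Phi)$ by \eqref{Eq_even}. The symmetrised time
delay is
$$
\tau_r(m_-):=T_r(m_-)-\tfrac12\,T_r^0(m_-)-\tfrac12\,T_r^0\big(S(m_-)\big).
$$
The next statement is \cite[Thm.~3.3]{GT11b}, together with the finiteness claim of
\cite[Lemma~3.1]{GT11b}.

\begin{Theorem}[Symmetrised time delay]\label{Thm_sym}
Let Assumptions \ref{Ass_pos} and \ref{Ass_wave} hold, and let $m_-\in\D_-$ be such that
neither $m_-$ nor $m_+:=S(m_-)$ belongs to $\Crit(H_0,\Phi)$. Suppose that there are
$g_\pm\in\lone(\R_\pm)$ with
\begin{equation}\label{Eq_hyp}
\big|\big(\chi_r^\Phi\circ W_\pm-\chi_r^\Phi\big)\big(\varphi^0_t(m_\pm)\big)\big|
\le g_\pm(t)\quad\hbox{for all $r>0$ and $t\in\R_\pm$.}
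\end{equation}
Then $T_r(m_-)<\infty$ for all $r>0$, and
$$
\lim_{r\to\infty}\tau_r(m_-)=T(m_-)-T(m_+).
$$
\end{Theorem}

\begin{proof}
Set $t_\pm:=-T(m_\pm)$, $c_r(t):=\chi_r^\Phi\big(\varphi_t(W_-(m_-))\big)$ and
$c_r^\pm(t):=\chi_r^\Phi\big(\varphi^0_t(m_\pm)\big)$. By \eqref{Eq_even}, the function
$c_r^\pm$ is even about $t_\pm$, so half of its integral lies on each side of $t_\pm$.
Therefore,
$$
\tau_r(m_-)=\int_\R\d t\,F_r(t),\qquad
F_r:=c_r-\chi_{(-\infty,t_-)}\,c_r^--\chi_{(t_+,\infty)}\,c_r^+.
$$
Take $L\ge\max\{|t_-|,|t_+|\}$. On $[-L,L]$ one has $|F_r|\le2$, and for $\pm t>L$ one has
$|F_r|=|c_r-c_r^\pm|\le g_\pm$ by \eqref{Eq_inter} and \eqref{Eq_hyp}. So the $F_r$ have
a common integrable bound, and in particular $T_r(m_-)<\infty$. Since $c_r$ and $c_r^\pm$
tend to $1$ pointwise, dominated convergence gives
\[
\lim_{r\to\infty}\tau_r(m_-)
=\int_{-L}^L\d t\,\big(1-\chi_{(-\infty,t_-)}-\chi_{(t_+,\infty)}\big)(t)
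=t_+-t_-.\qedhere
\]
\end{proof}

We next consider the unsymmetrised time delay
$\tau_r^{\rm in}(m_-):=T_r(m_-)-T_r^0(m_-)$. The ``if'' part of the following corollary
is \cite[Cor.~3.5]{GT11b}.

\begin{Corollary}[Unsymmetrised time delay]\label{Cor_unsym}
Under the hypotheses of Theorem \ref{Thm_sym}, $\tau_r^{\rm in}(m_-)$ has a finite limit
as $r\to\infty$ if and only if $|(\nabla H_0)(m_-)|=|(\nabla H_0)(m_+)|$. The limit is
then $T(m_-)-T(m_+)$.
\end{Corollary}

\begin{proof}
By \eqref{Eq_even}, one has $T_r^0=2\sqrt{r^2-b^2}/|\nabla H_0|$ for $r\ge b$. Hence
\[
\tau_r^{\rm in}(m_-)-\tau_r(m_-)
=\frac r{|(\nabla H_0)(m_+)|}-\frac r{|(\nabla H_0)(m_-)|}+O(r^{-1}).\qedhere
\]
\end{proof}

\begin{Remark}\label{Rem_local}
Suppose that $\varphi^0_t(m_\pm)\notin\supp(V)$ for large $|t|$. By \eqref{Eq_even}, this
is the case whenever $\Phi$ is bounded on $\supp(V)$. The two flows agree along arcs which
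avoid $\supp(V)$, so $W_\pm$ fixes $\varphi^0_t(m_\pm)$ for $\pm t>L$ if $L$ is large
enough. Then \eqref{Eq_hyp} holds with $g_\pm=\chi_{[-L,L]}$, and $F_r$ vanishes outside
$[-L,L]$. Once $r$ is so large that $c_r=c_r^\pm=1$ on $[-L,L]$, one gets the exact
equality $\tau_r(m_-)=T(m_-)-T(m_+)$.
\end{Remark}

\begin{Example}[Particle in a potential]\label{Ex_1}
On $M=\R^{2n}$ with $\omega=\sum_j\d q^j\wedge\d p_j$, take $H_0=|p|^2/2$, $\Phi=q$ and
$V=V(q)$ smooth with compact support in $\R^n$. Then $T=q\cdot p/|p|^2$. For a trajectory
of energy $E>0$ with asymptotic data $m_\pm=(q_\pm,p_\pm)$, one obtains for all large $r$
$$
\tau_r(m_-)=(q_-\cdot p_--q_+\cdot p_+)/(2E).
$$
\end{Example}

\section{Calabi invariant and average time delay}\label{Sec_Cal}

We now turn to \cite[Thm.~4.4]{GT11b}. Throughout the section, Assumption \ref{Ass_pos}
holds, $M$ has finite dimension $2n\ge4$, and $\omega=\d\alpha$ for some $1$-form
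$\alpha$. We fix an open set $U\subset\R$ and write $N:=H_0^{-1}(U)$ and
$\Sigma^0_E:=H_0^{-1}(\{E\})$.

\begin{Assumption}[Energy window]\label{Ass_U}
\begin{enumerate}
\item[]
\item[(i)] $N\cap\Crit(H_0,\Phi)=\varnothing$.
\item[(ii)] $\supp(V)\cap H_0^{-1}(I)$ is compact for each compact set $I\subset U$.
\item[(iii)] $W_+(N)=W_-(N)$.
\end{enumerate}
\end{Assumption}

These conditions are compared with those of \cite{GT11b} in Remark \ref{Rem_hyp}. The
following standard lemma (compare \cite[Sec.~2.2]{BP10}) shows in particular that (iii)
makes sense.

\begin{Lemma}\label{Lem_wave}
Under (i) and (ii), the maps $W_\pm$ exist on $N$, are diffeomorphisms onto open subsets
of $M$, and satisfy $H\circ W_\pm=H_0$. If (iii) also holds, then $S$ is a diffeomorphism
of $N$ preserving $H_0$, and for each compact set $C\subset N$ there is $L>0$ such that
\begin{equation}\label{Eq_S}
\varphi^0_t(m)\notin\supp(V)\ \hbox{ for }|t|\ge L,\qquad
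S(m)=\big(\varphi^0_{-L}\circ\varphi_{2L}\circ\varphi^0_{-L}\big)(m)
\end{equation}
for all $m\in C$.
\end{Lemma}

\begin{proof}
The function $T$ is bounded on the compact sets $C$ and
$\supp(V)\cap H_0^{-1}(H_0(C))$. Since $T\circ\varphi^0_t=T+t$, the first part of
\eqref{Eq_S} holds for large $L$. It implies that
$W_\pm=\varphi_{\mp L}\circ\varphi^0_{\pm L}$ on $C$. As $C$ is arbitrary, $W_\pm$ are
injective local diffeomorphisms, and
$H(W_\pm(m))=H(\varphi^0_{\pm L}(m))=H_0(m)$. The formula for $S$ follows by choosing
$L$ for the compact set $C\cup S(C)$.
\end{proof}

Under Assumption \ref{Ass_U}, Theorem \ref{Thm_sym} and Remark \ref{Rem_local} thus apply
at each point of $N$, and
\begin{equation}\label{Eq_tau}
\tau:=\lim_{r\to\infty}\tau_r=T-T\circ S\in\cinf(N).
\end{equation}
For $E\in U$ and $I\subset U$, we set
$$
\Gamma:=\{m\in N\mid T(m)=0\},\qquad
\Gamma_E:=\Gamma\cap\Sigma^0_E,\qquad
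\Gamma_I:=\Gamma\cap H_0^{-1}(I).
$$
One has $\omega(X_T,X_{H_0})=1$ by \eqref{Eq_even}, so $\d T$ and $\d H_0$ are
independent. Hence $\Gamma$ is a hypersurface on which $H_0$ is a submersion. The tangent
spaces of $\Gamma_E$ are the $\omega$-orthogonals of the symplectic planes spanned by
$X_T$ and $X_{H_0}$, so $\Gamma_E$ is symplectic. We orient $\Gamma_E$ by $\omega^{n-1}$
and $\Gamma$ by $\d H_0\wedge\omega^{n-1}$, using the same letter for a form and its
restrictions.

Each free orbit in $N$ meets $\Gamma$ exactly once, at the point
$P(m):=\varphi^0_{-T(m)}(m)$. Since $S$ permutes the free orbits, the map
$$
s:\Gamma\to\Gamma,\quad s(m):=P\big(S(m)\big)=\varphi^0_{\tau(m)}\big(S(m)\big),
$$
is a diffeomorphism with inverse $P\circ S^{-1}$, and it preserves $H_0$. The Poincar\'e
scattering map is $\widetilde S_E:=s|_{\Gamma_E}$. It is the map induced by $S$ on the
orbit space $\Sigma^0_E/\R$, once that space is identified with $\Gamma_E$.

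Let $\psi$ be a compactly supported symplectomorphism of $\Gamma_E$ such that
$\psi^*\alpha-\alpha=\d f$, with $f$ of compact support. Its Calabi invariant
is\footnote{This is the normalisation of \cite{BP10}, used in \cite{GT11b}. (In
\cite{BP10} one has $\iota_{X_H}\omega=-\d H$, so that $\omega$ and $\alpha$ are the
opposites of ours.) The value does not depend on the pair $(\alpha,f)$. Indeed, let
$(\alpha',f')$ be another one, and set $\gamma:=\alpha'-\alpha$ and
$\eta:=\alpha\wedge\gamma\wedge\omega^{n-2}$. Then
$0=\int(\psi^*\eta-\eta)
=\int\big(\d f\wedge\psi^*\gamma+\alpha\wedge\d(f'-f)\big)\wedge\omega^{n-2}
=\int(f'-f)\,\omega^{n-1}$ by Stokes' theorem.}
$$
\Cal(\psi):=\frac1{n!}\int_{\Gamma_E}f\,\omega^{n-1}.
$$
The next lemma shows that $\widetilde S_E$ is such a map, and gives $f$ for all energies
of an interval at once.

\begin{Lemma}[Action]\label{Lem_action}
Let Assumption \ref{Ass_U} hold and let $I=[E_1,E_2]\subset U$ with $E_1<E_2$. Then there
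is $f\in\cinf(\Gamma_I)$ such that
\begin{equation}\label{Eq_action}
s^*\alpha=\alpha+\d f+\tau\,\d H_0\quad\hbox{on }\Gamma_I.
\end{equation}
Outside a compact subset of $\Gamma_I$, one has $s=\mathrm{id}$ and $f=\tau=0$.
\end{Lemma}

\begin{proof}
Let $G$ be $H_0$ or $H$, let $\psi_t$ be its flow, and set $\Psi(t,m):=\psi_t(m)$ and
$A_G(t,m):=\int_0^t\d u\,\alpha(X_G)(\psi_u(m))$. Integrating Cartan's formula
$\mathcal L_{X_G}\alpha=\d\big(\alpha(X_G)+G\big)$ along the flow gives
$\psi_t^*\alpha=\alpha+\d\big(A_G(t,\cdot)\big)+t\,\d G$. The $\d t$-component of
$\Psi^*\alpha$ is $\partial_tA_G$, and so
\begin{equation}\label{Eq_var}
\Psi^*\alpha=\alpha+\d A_G+t\,\d G\quad\hbox{on }\R\times M.
\end{equation}

The set $K:=P\big(\supp(V)\cap H_0^{-1}(I)\big)$ is compact. The free orbit of a point of
$\Gamma_I\setminus K$ avoids $\supp(V)$, so at such a point $S$ and $s$ are the identity,
$\tau=0$, and \eqref{Eq_S} holds for every $L$. By Lemma \ref{Lem_wave} with $C=K$, a
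single $L$ therefore gives \eqref{Eq_S} on all of $\Gamma_I$. So $s(m)$ is reached from
$m\in\Gamma_I$ in three steps:
$$
m_1:=\varphi^0_{-L}(m),\qquad m_2:=\varphi_{2L}(m_1),\qquad
s(m)=\varphi^0_{\tau(m)-L}(m_2).
$$
The three steps have the same energy $H_0(m)=H(m_1)=H_0(m_2)$, and their durations add up
to $\tau(m)$. Pulling back \eqref{Eq_var} by the maps sending $m$ to $(-L,m)$, $(2L,m_1)$
and $(\tau(m)-L,m_2)$, and adding the results, we obtain \eqref{Eq_action} with
$$
f(m):=A_{H_0}(-L,m)+A_H(2L,m_1)+A_{H_0}\big(\tau(m)-L,m_2\big).
$$
This is the integral of $\alpha$ along the three arcs. For $m\notin K$, they go back and
forth along one free orbit, and thus $f(m)=0$.
\end{proof}

\begin{Theorem}[Calabi invariant]\label{Thm_Cal}
Under Assumption \ref{Ass_U}, the function $E\mapsto\Cal\big(\widetilde S_E\big)$ is
differentiable on $U$, and
$$
\frac\d{\d E}\Cal\big(\widetilde S_E\big)
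=-\int_{\Gamma_E}\lim_{r\to\infty}\tau_r\,\frac{\omega^{n-1}}{(n-1)!}
=\int_{\Gamma_E}\frac{(\Phi\cdot\nabla H_0)\circ S}{|\nabla H_0\circ S|^2}\,
\frac{\omega^{n-1}}{(n-1)!}\,.
$$
\end{Theorem}

\begin{proof}
Take $I$ and $f$ as in Lemma \ref{Lem_action}, and set $\beta:=\tau\,\d H_0$. By
\eqref{Eq_action}, one has $s^*\omega=\omega+\d\beta$. Since $\beta$ and $\d\beta$ both
contain the factor $\d H_0$, it follows that $s$ preserves $\d H_0\wedge\omega^{n-1}$, that
$$
s^*\omega^{n-1}=\omega^{n-1}+(n-1)\,\d\beta\wedge\omega^{n-2},
$$
and that $\d(\beta\wedge s^*\alpha)=\d\beta\wedge s^*\alpha-\beta\wedge\omega$. Hence
\begin{align*}
s^*(\alpha\wedge\omega^{n-1})-\alpha\wedge\omega^{n-1}
&=(\d f+\beta)\wedge\omega^{n-1}+(n-1)\,\d\beta\wedge s^*\alpha\wedge\omega^{n-2}\\
&=n\,\beta\wedge\omega^{n-1}
+\d\big(f\omega^{n-1}+(n-1)\,\beta\wedge s^*\alpha\wedge\omega^{n-2}\big).
\end{align*}
We integrate this identity over $\Gamma_I$. The left-hand side contributes zero, because
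$s$ is an orientation preserving diffeomorphism of $\Gamma_I$ equal to the identity
outside a compact set. On the right-hand side, $f$ and $\beta$ have compact support, and
$\beta$ restricts to zero on the boundary $\Gamma_{E_2}-\Gamma_{E_1}$. So, the theorems of
Fubini and Stokes give
$$
0=n\int_{E_1}^{E_2}\d E\int_{\Gamma_E}\tau\,\omega^{n-1}
+n!\,\Big\{\Cal\big(\widetilde S_{E_2}\big)-\Cal\big(\widetilde S_{E_1}\big)\Big\}.
$$
The inner integral is continuous in $E$, since $H_0|_\Gamma$ is a submersion and $\tau$
has compact support in $\Gamma_I$. Differentiating in $E_2$ yields the first equality. The
second one is \eqref{Eq_tau}, as $T=0$ on $\Gamma_E$.
\end{proof}

\begin{Remark}\label{Rem_hyp}
The hypotheses of \cite[Thm.~4.4]{GT11b} include (i) and the compactness of $\supp(V)$,
which implies (ii). The remaining ones serve there to deduce (iii).

\begin{enumerate}
\item[(a)] Assuming (iii) entails no loss of generality. The definition of
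$\widetilde S_E$ presupposes that $W_+(\Sigma^0_E)=W_-(\Sigma^0_E)$, and under (i) and (ii)
the energies $E\in U$ with this property form an open set, to which $U$ can be reduced.
To see this, let $Z$ be the set of $m\in N$ such that $W_-(m)\notin W_+(N)$ or
$W_+(m)\notin W_-(N)$. By Lemma \ref{Lem_wave}, $Z$ is closed in $N$, and the energies
without the property form the set $H_0(Z)$. Now, $Z$ is a union of free orbits, each of
which meets $\supp(V)$. So $H_0(Z)=H_0\big(Z\cap\supp(V)\big)$, which is closed in $U$ by
(ii).

\item[(b)] Suppose that (i) and (ii) hold and that, on each level $H^{-1}(\{E\})$ with
$E\in U$, the support of $V$ is compact and $\{\Phi\cdot\nabla H_0,H\}$ has a positive
lower bound. Then (iii) holds. Indeed, for $m\in H^{-1}(U)$ the function
$\Phi\cdot\nabla H_0$ tends to $\pm\infty$ along $\varphi_t(m)$ as $t\to\pm\infty$. So the
orbit avoids $\supp(V)$ for $|t|\ge L$ with $L$ large, and
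$m=W_\pm\big((\varphi^0_{\mp L}\circ\varphi_{\pm L})(m)\big)\in W_\pm(N)$. Thus
$W_\pm(N)=H^{-1}(U)$.

\item[(c)] In \cite[Cor.~2.11 \& Lemma~4.2]{GT11b}, this lower bound is imposed on
$H_0^{-1}(U)$ instead of $H^{-1}(U)$, which does not always suffice for $\widetilde S_E$ to
exist. Take $H_0=|p|^2/2$, $\Phi=q$, $U=(1/2,2)$ and $V=w(|q|^2)\kappa(p)$. Here $w$ is
smooth and nonincreasing with $w(0)=1$, $w'(0)<0$ and $w=0$ on $[1,\infty)$, and $\kappa$
is smooth with compact support and equal to $1$ for $|p|\le3$. Then
$\{q\cdot p,H\}\ge|p|^2>1$ on $H_0^{-1}(U)$. But a particle of energy $1$ aimed at the
origin converges to the equilibrium $(0,0)$, so $\widetilde S_1$ is not defined on all of
$\Gamma_1$.
\end{enumerate}
\end{Remark}

\begin{Example}[Particle in a potential, the end]
In Example \ref{Ex_1}, let $n\ge2$ and $U:=(E_0,\infty)$ with
$E_0:=\sup\big(V+\frac12\,q\cdot\nabla V\big)\ge0$. Conditions (i) and (ii) are clear, and
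$\{q\cdot p,H\}\ge2(E-E_0)$ on $H^{-1}(\{E\})$. So Remark \ref{Rem_hyp}(b) gives (iii), and
for $E>E_0$ we recover the formula of \cite[Sec.~4.2]{BP10}:
$$
\frac\d{\d E}\Cal\big(\widetilde S_E\big)
=\frac1{2E}\int_{\{|p|^2=2E,\ q\cdot p=0\}}q_+\cdot p_+\,\frac{\omega^{n-1}}{(n-1)!}\,,
\qquad(q_+,p_+):=S(q,p).
$$
\end{Example}

\end{document}
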